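# Sharp interior gradient estimates for nonlocal minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be an $s$-minimal graph over the ball of radius $R$ in $\mathbb R^n$, and let $M=(u(0)-\inf u)/R$, the infimum being taken over that ball. We prove that
$$|Du(0)|\le C\min\{e^{CM},\,(1-s)^{-1}(1+M)^{n+1+s}\}$$
for every $s\in(0,1)$, with $C$ depending only on $n$. For $n\ge2$ the bound is sharp in $M$ and $s$ simultaneously. For $n=1$ and fixed $s$ the optimal bound is linear in $M$. This settles the question, left open by Cabré and Cozzi, of whether their gradient estimate is optimal.

## 1. Introduction

Let $n\ge1$, $N=n+1$ and $0<s<1$. We write $x=(x',x_N)\in\mathbb R^N$, and denote balls in $\mathbb R^N$ and $\mathbb R^n$ by $B_r$ and $B'_r$. Put
$$K(z)=|z|^{-N-s},\qquad I(A,B)=\int_A\int_BK(x-y)\,dy\,dx .$$
A set $E$ is *$s$-minimal* in a bounded open set $U$ if it minimizes $I(E\cap U,E^c)+I(E\setminus U,U\setminus E)$, with finite value, among sets that agree with it outside $U$ [CRS]. We call a measurable $u:\mathbb R^n\to\mathbb R$ *$s$-minimal in $\Omega$* if its subgraph $E=\{x_N<u(x')\}$ is $s$-minimal in every open $U\Subset\Omega\times\mathbb R$. Such a function is smooth in $\Omega$ [CC, CL].

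### Known results

For classical minimal graphs, Bombieri, De Giorgi and Miranda [BDM] proved the one-sided estimate $|Du(0)|\le Ce^{CM}$, where
$$M=\frac{u(0)-\inf_{B'_R}u}{R}.\tag{1.1}$$
Finn [F] showed that exponential growth is optimal.

For $u$ that is $s$-minimal in $B'_{2R}$, Cabré and Cozzi [CC, Theorem 1.1] proved
$$\sup_{B'_R}|Du|\le C(n,s)\Big(1+\frac{\operatorname{osc}_{B'_R}u}{R}\Big)^{n+1+s}.\tag{1.2}$$
They left open whether (1.2) is optimal, and whether there is a bound uniform as $s\uparrow1$ [CC, Section 1.1].

Xu [X] answered the second question. For $n\ge2$, for $s$ above a threshold $s_*(n)$ obtained by compactness, and for $u$ that is $s$-minimal in $B'_{4R}$,
$$\sup_{B'_R}|Du|\le\exp\Big[C(n)\Big(1+\frac{\operatorname{osc}_{B'_{2R}}u}R\Big)\Big].\tag{1.3}$$
In the same range of $s$, the proof of [X, Lemma 3.5] gives an oscillation bound of type (1.2) with constant $C(n)/(1-s)$.

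### New results

**Theorem 1.** *Let $n\ge1$. There is $C=C(n)$ such that, for every $s\in(0,1)$ and every $u$ that is $s$-minimal in $B'_R$, with $M$ as in (1.1),*
$$\sqrt{1+|Du(0)|^2}\le C\min\Big\{e^{CM},\ \frac{(1+M)^{n+1+s}}{1-s}\Big\}.$$

Compared with (1.3), this needs only a one-sided bound on $u$, as in the classical theorem. It also holds for all $s\in(0,1)$, with a constant that is uniform at both ends of the interval. The proof uses no compactness argument. Replacing $u$ by $-u$ gives the same estimate in terms of $\sup u-u(0)$.

**Theorem 2.** *Let $n\ge2$. There is $c=c(n)>0$ such that, for every $s\in(0,1)$ and $M\ge0$, some bounded function $u$, $s$-minimal in $B'_1$, satisfies $\operatorname{osc}_{B'_1}u\le M$ and*
$$\sqrt{1+|Du(0)|^2}\ge c\min\Big\{e^{cM},\ \frac{(1+M)^{n+1+s}}{1-s}\Big\}.$$

Thus for $n\ge2$ only the dimensional constants in Theorem 1 can be improved, even if the oscillation replaces the one-sided quantity. As $s\uparrow1$, the optimal growth changes from exponential to polynomial at heights of order $\log\frac1{1-s}$.

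**Theorem 3.** *If $n=1$ and $u$ is $s$-minimal in $(-R,R)$, then $|u'(0)|\le C(s)(1+M)$, with $M$ as in (1.1).*

Affine functions show that linear growth is optimal. Hence the best exponent in (1.2) is $n+1+s$ for $n\ge2$, and $1$ for $n=1$. We do not claim uniformity in $s$ in Theorem 3.

### Method and credit

We touch the vertical component of the normal from below by a cutoff function, as in Korevaar [K] and [X, Lemma 3.5]. At a contact point we compare $E$ with its tangent half-space, using a vector field from [X, Lemma 2.10]. Using a polynomial bound as an input to the exponential one is also an idea of [X].

With a single cutoff, Korevaar's method gives only $e^{CM^2}$. We instead move the centre of the cutoff and estimate the measure of the set of centres for which contact occurs near the edge of the support. This step is inspired by the measure estimates of Savin [S] and Caffarelli and Silvestre [CS].

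Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

## 2. Preliminaries

Let $u$ be $s$-minimal in $\Omega$. Write $\Sigma$ for its graph over $\Omega$, $\sigma$ for surface measure on $\Sigma$, $\nu$ for the upward unit normal, and
$$\omega=\nu_N=(1+|Du|^2)^{-1/2}.$$
Let $\mu$ be the image of Lebesgue measure on all of $\mathbb R^n$ under $y'\mapsto(y',u(y'))$. Over $\Omega$ we have $d\mu=\omega\,d\sigma$.

The fractional mean curvature is
$$H[E](x)=\mathrm{PV}\int(1-2\cdot\mathbf 1_E(y))K(y-x)\,dy .$$
For the subgraph of a function $v$ that is smooth near $x'$, its value at $(x',v(x'))$ is
$$\mathcal Hv(x')=2\,\mathrm{PV}\!\int_{\mathbb R^n}F\Big(\frac{v(x')-v(y')}{|x'-y'|}\Big)\frac{dy'}{|x'-y'|^{n+s}},\qquad F(t)=\int_0^t\frac{d\tau}{(1+\tau^2)^{(N+s)/2}}.$$

We use the following published facts.

**(A)** [CL, Theorem 1.10] If $u$ is $s$-minimal in $\Omega$, then $u\in C^\infty(\Omega)$ and $H[E]=0$ on $\Sigma$.

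**(B)** [CL, Theorems 1.3, 1.4 and 1.10] Given a bounded measurable $g$, there is a bounded $u$ that equals $g$ outside $B'_1$, belongs to $W^{s,1}(B'_1)$, and is $s$-minimal in $B'_1$. It satisfies
$$\langle\mathcal Hu,\varphi\rangle:=\iint F\Big(\frac{u(x')-u(y')}{|x'-y'|}\Big)\frac{\varphi(x')-\varphi(y')}{|x'-y'|^{n+s}}\,dx'dy'=0$$
for every $\varphi\in W^{s,1}(B'_1)$ extended by zero.

**(C)** (Used only for Theorem 3.) For fixed $s$, minimizers are compact in $L^1_{\rm loc}$, limits are minimizers, and boundaries converge locally in the Hausdorff sense. A minimizing boundary that is sufficiently flat in $B_1$ is a $C^{1,\gamma}$ graph in $B_{1/2}$, with a universal bound [CRS, Sections 3, 4 and 6]. Nontrivial entire minimizers in $\mathbb R^2$ are half-planes [SV].

If $E$ is $s$-minimal in $B_1$, comparison with $E\setminus A$ gives
$$I(A,E^c)\le I(A,E\setminus A)\qquad\text{for }A\subset E\cap B_1.\tag{2.1}$$
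The same holds with $E$ and $E^c$ exchanged. In particular,
$$I(E\cap B_1,E^c)\le I(B_1,B_1^c)\le\frac C{s(1-s)}.\tag{2.2}$$

The next lemma is proved in [CRS] for fixed $s$ and in [CV] uniformly for $s$ near $1$. We adapt the iteration of [CRS] to get one constant for all $s$.

**Lemma 2.1.** *There is $c_0=c_0(n)>0$ such that, if $x\in\Sigma$ and $B_r(x)\Subset\Omega\times\mathbb R$, then*
$$\min\{|E\cap B_r(x)|,\ |B_r(x)\setminus E|\}\ge c_0r^N.$$

*Proof.* Take $x=0$ and $r=1$. The argument is symmetric in $E$ and $E^c$, so assume $|E\cap B_1|\le|B_1|/2$.

Let $I_1$ be the interaction with kernel $(1-s)K\mathbf 1_{B_1}$, and set
$$f(y)=(1-s)\int_{|z|\ge1}(1-2\cdot\mathbf 1_E(y+z))K(z)\,dz .$$
The total variation of $K\mathbf 1_{B_1^c}$ is at most $C$, so $|Df|\le C$. Inequality (2.1) for $E^c$, with $A=B_1\setminus E$, gives
$$-\int_Af\le I_1(B_1,B_1^c)\le C.$$
Hence $f\ge-C$ on $B_1$.

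For $A_t=E\cap B_t$ with $t\le1$, (2.1) gives $I_1(A_t,E^c)+\int_{A_t}f\le I_1(A_t,E\setminus A_t)$. Therefore
$$I_1(A_t,A_t^c)\le2I_1(A_t,B_t^c)+C|A_t|.\tag{2.3}$$

For $0<a\le1$ put
$$\Gamma(a)=(1-s)\int_0^1\min\{1,t/a\}\,t^{-1-s}dt=1+\frac{a^{-s}-1}s .$$
Suppose $|A|\le|B_a|/2$, and let $\Phi(t)$ be the mean of $|A\setminus(A-z)|$ over $z\in B_t$. Then $\Phi(t)\ge|A|/2$ for $t\ge a$, and $\Phi(2t)\le2\Phi(t)$ by the triangle inequality. So $\Phi(t)\ge\frac14|A|\min\{1,t/a\}$, and Fubini's theorem gives
$$I_1(A,A^c)\ge c(1-s)\int_0^1\Phi(t)t^{-1-s}dt\ge c|A|\Gamma(a).\tag{2.4}$$

For $j\ge0$ let $t_j=\frac12+\frac1{j+2}$, $\delta_j=t_j-t_{j+1}\le\frac16$ and $v_j=|A_{t_j}|$. The sphere $\partial B_t$ separates $y$ from $y+z$ for at most a fraction $\min\{1,|z|/\delta_j\}$ of the radii $t\in(t_{j+1},t_j)$. Averaging (2.3) over these radii and using (2.4), we get
$$v_{j+1}\Gamma(a)\le C_*v_j\Gamma(\delta_j)\qquad\text{whenever }v_j\le|B_a|/2,$$
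with $C_*=C_*(n)\ge1$.

Let $q=4C_*$. We have $\Gamma(\delta_j)-1\ge\log(1/\delta_j)\ge1$, so Bernoulli's inequality gives
$$\Gamma(\delta_j^q)\ge q(\Gamma(\delta_j)-1)\ge\tfrac q2\Gamma(\delta_j).$$
Thus $v_{j+1}\le v_j/2$ whenever $v_j\le\frac12|B_1|\delta_j^{qN}$.

Set $c_0=\frac12|B_1|\inf_j2^j\delta_j^{qN}>0$. If $v_0\le c_0$, induction gives $v_j\le2^{-j}v_0$ for all $j$. Then $|E\cap B_{1/2}|=0$, which contradicts $0\in\Sigma$. ∎

## 3. An inequality at contact points

Fix a smooth, radial, nonincreasing $\beta$ that equals $1$ on $B_{1/2}$ and has compact support in $B_1$. Put $K_\delta=(1-\beta(\cdot/\delta))K$. Limits $\delta\to0$ are taken along $\delta=2^{-j}$.

We need the following form of the Jacobi equation (compare [CC, Proposition 4.1]). If $x\in\Sigma$ and $\tau$ is tangent to $\Sigma$ at $x$, then
$$\lim_{\delta\to0}\int_E\partial_\tau K_\delta(y-x)\,dy=0.\tag{3.1}$$

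To see this, define $H_\delta$ like $H[E]$, with $K_\delta$ in place of $K$. The integral in (3.1) equals $\frac12\partial_\tau H_\delta(x)$. For $|\tau|=1$, the function $\partial_\tau(K_{\delta/2}-K_\delta)$ is supported in $B_\delta$, has size $O(\delta^{-n-2-s})$, and is odd in the tangential variables. The region under the osculating paraboloid at $x$ is even in these variables, and it differs from $E$ in $B_\delta(x)$ by volume $O(\delta^{n+3})$. So $\partial_\tau(H_{\delta/2}-H_\delta)=O(\delta^{1-s})$ locally uniformly on $\Sigma$. Since $H_\delta\to0$ on $\Sigma$, the convergence holds in $C^1_{\rm loc}(\Sigma)$, which proves (3.1).

Integration along vertical lines also gives
$$\int_E\partial_NK_\delta(y-x)\,dy=\int K_\delta(y-x)\,d\mu(y).\tag{3.2}$$

Write $\Delta^\top\eta(x)$ for the trace of $D^2\eta(x)$ on the tangent plane $T_x\Sigma$.

**Lemma 3.1.** *Let $x\in\Sigma$ and $B_\rho(x)\Subset\Omega\times\mathbb R$. Let $0\le\eta\in C^3_c(B_\rho(x))$ satisfy $\eta(x)=1$ and $\rho^j|D^j\eta|\le A$ for $0\le j\le3$. Suppose that $\omega\ge\omega(x)\eta$ on $\Sigma$. Then*
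$$\int K(y-x)\Big(\frac{d\mu}{\omega(x)}-\eta\,d\sigma\Big)+\frac{|B'_1|\,\rho^{1-s}}{2(1-s)}\,\Delta^\top\eta(x)\le C(n,A)\,\rho^{-1-s}.$$
*The measure in parentheses is nonnegative.*

*Proof.* Take $x=0$ and $\rho=1$. Constants in this proof may depend on $A$. Let $e=\nu(0)$, $z_e=z\cdot e$, $P=\{z_e<0\}$ and $\Pi=\partial P$.

Choose $r_1=r_1(n,A)<\frac12$ so that $(N+1)|\eta-1|\le\frac14$ on $B_{2r_1}$. Set
$$\gamma(z)=\tfrac12\beta\Big(\frac z{2r_1}\Big),\qquad V=\eta e-\gamma\,\frac{z_e\,z}{|z|^2},\qquad X=V-e .$$
Since $0\le\gamma\le\eta$, we have $|V|^2=\eta^2-(2\eta\gamma-\gamma^2)z_e^2/|z|^2\le\eta^2$. The divergence theorem therefore gives
$$\int K_\delta\,\eta\,d\sigma\ge\int_E\operatorname{div}(K_\delta V).$$
Apply (3.1) with $\tau=e_N-\omega(0)e$, and use (3.2). We obtain
$$\int K_\delta\Big(\frac{d\mu}{\omega(0)}-\eta\,d\sigma\Big)+\int_E\operatorname{div}(K_\delta X)\le o(1).\tag{3.3}$$
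The first term increases to the integral in the statement.

We split the second term using $\mathbf 1_E=\mathbf 1_P+(\mathbf 1_E-\mathbf 1_P)$. By Taylor expansion on $\Pi$,
$$\int_P\operatorname{div}(K_\delta X)=\int_\Pi K_\delta(\eta-1)\ \longrightarrow\ \frac{|B'_1|}{2(1-s)}\Delta^\top\eta(0)+O(1).$$
The error is at most $C\int_0^1t^{1-s}dt+C\int_1^\infty t^{-2-s}dt\le C$.

Near $0$, points of $E\triangle P$ satisfy $z_e=O(|z|^2)$. Hence $(E\triangle P)\cap B_\delta$ has volume $O(\delta^{n+2})$, and on this set
$$X\cdot z/|z|=(\eta-1-\gamma)z_e/|z|=O(\delta).$$
So the derivative of the cutoff in $K_\delta$ contributes $O(\delta^{1-s})$, which tends to zero. It remains to show that the absolutely convergent integral
$$Y=\int(\mathbf 1_E-\mathbf 1_P)\operatorname{div}(KX)\,dz$$
satisfies $Y\ge-C$.

Direct computation gives
$$\operatorname{div}(KX)=K\Big[\partial_e\eta+\frac{z_e}{|z|^2}\Big((1+s)\gamma-z\cdot D\gamma-(N+s)(\eta-1)\Big)\Big].$$
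Outside $B_{r_1}$ this is bounded by $C|z|^{-N-s-1}$, whose integral there is at most $C$. In $B_{r_1}$ the coefficient of $z_e/|z|^2$ is at least $\frac14$. Also $(\mathbf 1_E-\mathbf 1_P)z_e=\mathbf 1_{E\triangle P}|z_e|$. Thus
$$Y\ge-C+\int_{B_{r_1}}K\Big[(\mathbf 1_E-\mathbf 1_P)\,\partial_e\eta+\mathbf 1_{E\triangle P}\frac{|z_e|}{4|z|^2}\Big]dz .$$

Suppose $s\le\frac12$. The bracket is at least $-C\mathbf 1_{\{|z_e|\le C|z|^2\}}$, so the integral is at least $-C\int_0^1t^{-s}dt\ge-C$.

Suppose $s>\frac12$. The equation $H[E](0)=0$ gives
$$\Big|\int_{B_{r_1}}(\mathbf 1_E-\mathbf 1_P)K\Big|\le\int_{B_{r_1}^c}K\le C.$$
We may therefore replace $\partial_e\eta$ by $\partial_e\eta-\partial_e\eta(0)$ at a cost of at most $C$. The new bracket is at least $-C|z|\mathbf 1_{\{|z_e|\le C|z|^3\}}$, so the integral is at least $-C\int_0^1t^{2-s}dt\ge-C$. ∎

## 4. Proof of Theorem 1

We may assume $M<\infty$. Scale and translate so that $R=6$ and $\inf_{B'_6}u=0$. Put $h=u(0)=6M$.

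For $p\in\mathbb R^N$ with $|p'|\le4$, define
$$\zeta_p(y)=(1-|y-p|^2)_+,\qquad\Lambda(p)=\max_{y\in\Sigma}\frac{\zeta_p(y)^2}{\omega(y)}.$$
The function $\Lambda$ is Lipschitz, because $\omega$ has a positive minimum over $\overline{B'_5}$.

Suppose $\Lambda(p)>0$. Let $x$ be a maximum point, which we call a *contact point*, and write $\zeta=\zeta_p(x)$. Fix $\theta=\theta(n)\in(0,\frac18]$ with $|B'_\theta|\le c_0/4$, and set
$$\rho=\theta\zeta,\qquad\eta(y)=\beta\Big(\frac{y-x}\rho\Big)\frac{\zeta_p(y)^2}{\zeta^2}.$$
On $B_\rho(x)$ we have $|\zeta_p-\zeta|\le\zeta/4$. Hence Lemma 3.1 applies with $A=A(n)$. Writing $(x-p)^\top$ for the projection of $x-p$ on $T_x\Sigma$, we have
$$\Delta^\top\eta(x)=\frac{8|(x-p)^\top|^2}{\zeta^2}-\frac{4n}\zeta .$$
Multiply the inequality of Lemma 3.1 by $(1-s)\rho^{s-1}$ and use $\rho^{s-1}\ge1$. This gives
$$(1-s)\int K(y-x)\Big(\frac{d\mu}{\omega(x)}-\eta\,d\sigma\Big)+\frac{|(x-p)^\top|^2}{\zeta^2}\le C\Big(\frac1\zeta+\frac{1-s}{\zeta^2}\Big).\tag{4.1}$$

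### 4.1. The polynomial bound

Let $p\in\Sigma$ with $|p'|\le4$. By Lemma 2.1, $|B_1(p)\setminus E|\ge c_0$. So the set $\{y'\in B'_1(p'):u(y')\le p_N+1\}$ has measure at least $c_0/2$.

After removing $B'_\rho(x')$, a set of measure at least $c_0/4$ remains. At the graph points over this set, $\eta$ vanishes. Since $u\ge0$, these points lie within distance $p_N+3$ of $x$. Hence (4.1) gives
$$(1-s)(p_N+3)^{-N-s}\le C\frac{\omega(x)}{\zeta^2}=\frac C{\Lambda(p)}\le C\omega(p).$$
Thus, for some $C_1=C_1(n)\ge1$,
$$\frac1{\omega(p)}\le C_1\frac{(1+p_N)^{N+s}}{1-s}\qquad\text{for }p\in\Sigma,\ |p'|\le4.\tag{4.2}$$
At $p=(0,h)$ this is the polynomial bound of Theorem 1.

### 4.2. The exponential bound

If $(1-s)^{-1}\le(2+h)^{N+1}$, the exponential bound follows from (4.2). We therefore assume the opposite inequality. Then $s>\frac12$, and (4.2) gives
$$\frac1\omega\le\frac{C_1}{(1-s)^2}\qquad\text{on }\Sigma_0:=\Sigma\cap\{|y'|\le2,\ y_N\le h+1\}.$$

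Let $Z=B'_{1/2}\times(-1,h)$. Let $G$ be the set of $p\in Z$ at which $\Lambda$ is differentiable and $\Lambda(p)>C_1$. For $p\in G$, any contact point $x$ lies in $\Sigma_0$. The function $q\mapsto\zeta_q(x)^2/\omega(x)$ touches $\Lambda$ from below at $p$, so
$$D\log\Lambda(p)=\frac{4(x-p)}{1-|x-p|^2}.$$
In particular, $x=x(p)$ and $\zeta=\zeta(p)$ are uniquely determined and are Borel functions of $p$.

Since $\zeta^2=\Lambda(p)\omega(x)$, we have
$$\zeta\ge1-s,\qquad\omega(x)\le\zeta^2.\tag{4.3}$$
So the right side of (4.1) is at most $C/\zeta$. It follows that
$$|x_N-p_N|\le|(x-p)^\top|+\omega(x)\le C\sqrt\zeta,$$
and therefore
$$|\partial_N\log\Lambda(p)|\le C\zeta(p)^{-1/2}\qquad\text{for }p\in G.\tag{4.4}$$

The next lemma controls the integral of the right side.

**Lemma 4.1.** *For $0<\varepsilon\le1$, the set $G_\varepsilon=\{p\in G:\varepsilon/2<\zeta(p)\le\varepsilon\}$ satisfies $|G_\varepsilon|\le C\varepsilon(1+h)$.*

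*Proof.* Assume $|G_\varepsilon|>0$. Then $\varepsilon\ge1-s$ by (4.3).

*Step 1: the surface has large projections.* Let $a\in\Sigma_0$, $r\le1$ and $B=B_r(a)$. By Lemma 2.1,
$$c_0^2r^{2N}\le|E\cap B|\,|B\setminus E|=\int_{B_{2r}}\big|\{y\in E\cap B:\ y+z\in B\setminus E\}\big|\,dz .$$
So for some $z\ne0$ the set in the integrand has measure at least $cr^N$. For each $y$ in this set, the segment $[y,y+z]$ meets $\Sigma\cap B$.

Put $e=z/|z|$, and let $S$ be the orthogonal projection of $(\Sigma\cap B)-a$ on $e^\perp$. Then $S$ has $n$-dimensional measure $|S|\ge cr^n$ and lies in a disc of radius $r$. A slab of width $tr$ meets that disc in measure at most $Ctr^n$. Hence there is $c_2=c_2(n)>0$ such that
$$\frac1{|S|}\int_S|b\cdot w-\kappa|\,dw\ge c_2|b|r\qquad\text{for all }b\in e^\perp,\ \kappa\in\mathbb R.\tag{4.5}$$
Fix $\vartheta=\min\{\theta/8,\ c_2/22\}$ and $r_0=\vartheta\varepsilon$.

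*Step 2: choice of one scale.* For $p\in G_\varepsilon$ we have $2r_0\le\rho/2$. Thus $\eta=\zeta_p^2/\zeta^2\ge\frac12$ on $B_{2r_0}(x)$. On $\Sigma\cap B_{2r_0}(x)$ define
$$g_p=\log\frac{\omega}{\omega(x)}-2\log\frac{\zeta_p}{\zeta}.$$
Then $0\le g_p\le2(\omega/\omega(x)-\eta)$.

Let $U=B'_3\times(-1,h+2)$. For $0<r<r_0$ put
$$D_p(r)=r^{-n-2}\int_{\Sigma\cap B_{2r}(x(p))}g_p\,d\sigma,\qquad J(r)=r^{-n-2}\int_{E\cap U}\int_{E^c}\mathbf 1_{\{|y-z|<r\}}\,dz\,dy .$$
Fubini's theorem and (4.1) give
$$(1-s)\int_0^{r_0}D_p(r)\,r^{-s}dr\le\frac C\varepsilon .$$
Covering $U$ by $C(1+h)$ unit balls and using (2.2), we also get
$$(1-s)\int_0^{r_0}J(r)\,r^{-s}dr\le C(1-s)I(E\cap U,E^c)\le C(1+h).$$

The measure $(1-s)r^{-s}dr$ on $(0,r_0)$ has mass
$$r_0^{1-s}\ge(\vartheta(1-s))^{1-s}\ge\vartheta/2.$$
By Chebyshev's inequality there is therefore one radius $r\in(0,r_0)$ with
$$J(r)\le C(1+h),\qquad\int_{G_\varepsilon}D_p(r)\,dp\le\frac C\varepsilon|G_\varepsilon|.$$
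Fix this $r$. There is a Borel set $G'\subset G_\varepsilon$ with $|G'|\ge\frac12|G_\varepsilon|$ on which $D_p(r)\le C/\varepsilon$.

Let $\mathcal A$ be a maximal $r$-separated subset of $\Sigma_0$. The balls $B_{r/2}(a)$, $a\in\mathcal A$, are disjoint. By Lemma 2.1 each contributes at least $cr^{2N}$ to the double integral in $J(r)$. Hence
$$\#\mathcal A\le C(1+h)r^{-n}.$$
The sets $G_a=\{p\in G':x(p)\in B_r(a)\}$ cover $G'$. So it suffices to prove
$$|G_a|\le C\varepsilon r^n\qquad\text{for each }a\in\mathcal A.\tag{4.6}$$

*Step 3: proof of (4.6).* The map $\xi(p)=2(p-a)/\zeta_p(a)$ is a diffeomorphism of $B_1(a)$ onto $\mathbb R^N$, with
$$\det D\xi=\frac{2^N(1+|p-a|^2)}{\zeta_p(a)^{n+2}}.$$
For $p\in G_a$ we have $\varepsilon/4\le\zeta_p(a)\le2\varepsilon$. Thus
$$|\xi|\le8/\varepsilon,\qquad\det D\xi\ge c\,\varepsilon^{-n-2}\qquad\text{on }G_a.\tag{4.7}$$
For $p\in G_a$ and $|z|<r$,
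$$\frac{\zeta_p(a+z)}{\zeta_p(a)}=1+\alpha_p(z),\qquad\alpha_p(z)=\xi(p)\cdot z-\frac{|z|^2}{\zeta_p(a)},\qquad|\alpha_p|\le9\vartheta .$$

Take $e$ and $S$ from Step 1. Suppose that $p,q\in G_a$ and that $b=\xi(p)-\xi(q)$ is orthogonal to $e$. The term $\log\omega$ cancels in $g_q-g_p$. Hence, for some constant $\kappa$ and all $a+z\in\Sigma\cap B_r(a)$,
$$\tfrac12(g_q-g_p)(a+z)=\log(1+\alpha_p(z))-\log(1+\alpha_q(z))-\kappa .$$
We have $|\alpha_p-\alpha_q-b\cdot z|\le4r^2/\varepsilon$ and $\vartheta\le\frac1{64}$. The mean value theorem then gives
$$|b\cdot z-\kappa|\le11\vartheta|b|r+\frac{5r^2}\varepsilon+\tfrac12(g_p+g_q)(a+z).$$

The left side depends only on the projection of $z$ on $e^\perp$. Average over $S$. Since projection does not increase area and $B_r(a)\subset B_{2r}(x(p))\cap B_{2r}(x(q))$, (4.5) gives
$$c_2|b|r\le11\vartheta|b|r+\frac{5r^2}\varepsilon+Cr^2\big(D_p(r)+D_q(r)\big)\le\frac{c_2}2|b|r+\frac{Cr^2}\varepsilon .$$
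Thus $|b|\le Cr/\varepsilon$.

We have shown that every slice of $\xi(G_a)$ orthogonal to $e$ has diameter at most $Cr/\varepsilon$. By Fubini's theorem and the first bound in (4.7), $|\xi(G_a)|\le Cr^n\varepsilon^{-n-1}$. The second bound in (4.7) now gives (4.6). ∎

To finish, let $f=\log\max\{1,\Lambda/C_1\}$. This function is Lipschitz on $\overline Z$, and $Df=0$ almost everywhere in $Z\setminus G$. By (4.4) and Lemma 4.1,
$$\int_Z|\partial_Nf|\le C\sum_{j\ge0}2^{j/2}|G_{2^{-j}}|\le C(1+h).$$

For $|p'|<\frac12$ we have $f(p',-1)=0$, because $u\ge0$. We also have $\Lambda(p',h)\ge\frac9{16}\,\omega(0,h)^{-1}$. Integrating $\partial_Nf$ along vertical lines yields
$$\log\frac1{\omega(0,h)}\le C(1+h).$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Write $x'=(x_1,\bar x)$ with $\bar x\in\mathbb R^{n-1}$. We will fix $L=L(n)$ large. We then take any $m\ge L$, and finally take $T>m+L$ large depending on $n$, $s$ and $m$.

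Let $u$ be given by (B), with exterior datum
$$g=m\operatorname{sgn}x_1\ \text{ in }B'_L,\qquad g=T\operatorname{sgn}x_1\ \text{ outside }B'_L .$$
The function $-u(-x_1,\bar x)$ solves the same problem, so every bound proved for $u$ has a reflected counterpart. We show that $|u|\le m+L$ in $B'_1$, and that $u$ passes from $-m/2$ to $m/2$ over a very short distance.

**Comparison principle.** Let $v:\mathbb R^n\to[-\infty,\infty)$ satisfy $v\le u$ outside $B'_1$. Suppose that $\varphi=(v-u)_+$ belongs to $W^{s,1}(B'_1)$ and vanishes outside a compact set $S$. Suppose also that $v$ is finite and smooth near $S$, and that $\mathcal Hv<0$ on $S$. Then $v\le u$ almost everywhere.

Indeed, symmetrization and the monotonicity of $F$ give
$$\int\varphi\,\mathcal Hv=\langle\mathcal Hv,\varphi\rangle-\langle\mathcal Hu,\varphi\rangle\ge0,$$
which forces $\varphi=0$. Infinite values of $v$ cause no difficulty, since $F$ is bounded and only pairs with a point in $S$ contribute. The same principle holds for upper barriers.

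### Step 1: the height bound

Let $\bar v=m+L$ in $B'_2$ and $\bar v=g$ elsewhere. Fix $x=(x',m+L)$ with $|x'|\le1$. Let $\alpha(t)$ be the fraction of $\partial B_t(x)$ that lies in the subgraph of $\bar v$.

For $t<L-1$, that part of the sphere lies in $B'_2\times(-\infty,m+L)$. So $\alpha(t)\le\frac12$, and $\alpha(t)\le\frac14$ if also $t\ge t_0$, where $t_0=t_0(n)$.

The whole subgraph lies in $\{y_1\ge-L\}\cup\{y_N<-T\}$. So for $t\ge L-1$ we have $\alpha(t)\le\frac12+CL/t+\mathbf 1_{\{t>T\}}$. Consequently
$$\frac{\mathcal H\bar v(x')}{|\partial B_1|}=\int_0^\infty\frac{1-2\alpha(t)}{t^{1+s}}\,dt\ge L^{-s}\Big(\frac12\log\frac{L-1}{t_0}-C\Big)-\frac{2T^{-s}}s .$$
Fix $L=L(n)$ so that the parenthesis is positive. For large $T$, the function $\bar v$ is then an upper barrier. By comparison and reflection,
$$|u|\le m+L\qquad\text{in }B'_1.\tag{5.1}$$

### Step 2: a nearly vertical barrier

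For a small $\kappa=\kappa(n)\in(0,1)$, to be fixed below, define
$$A(d)=e^{-d_+}+(1-s)(1+d_+)^{-n-s},\qquad a(t)=A(\kappa(m-t)),$$
$$\phi(\bar x)=(16-|\bar x|^2)_+,\qquad\psi(\bar x,t)=a(t)\phi(\bar x).$$
Set
$$W=\{y:\ y_1>\psi(\bar y,y_N)\},\qquad D=\big(B'_L\times[m,\infty)\big)\cup\{y_N\ge T\}.$$
Since $a$ is nondecreasing, $W\setminus D$ is the subgraph of a function $v$. We have $v\le g$ everywhere, and $v=-\infty$ where $x_1\le0$.

Let $|x'|\le1$ and $x_1>0$. Then $t=v(x')$ is the solution of $a(t)=x_1/\phi(\bar x)\le\frac1{15}$. Hence $d:=\kappa(m-t)>2$, and $v$ is smooth near $x'$. Also $v\to-\infty$ uniformly as $x_1\downarrow0$. So
$$S=\{x'\in\overline{B'_1}:\ v(x')\ge-m-L\}$$
is compact, and $\max\{v,-m-L\}$ is Lipschitz on $\overline{B'_1}$. By (5.1), $(v-u)_+$ belongs to $W^{s,1}(B'_1)$ and vanishes outside $S$.

We claim that $\mathcal Hv<0$ on $S$. Fix $x'\in S$, and put $t=v(x')$, $x=(x',t)$ and $w=(\bar x,t)\in\mathbb R^n$. The set $W$ is the supergraph of $\psi$ in the direction $e_1$. Therefore
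$$\mathcal Hv(x')\le-\mathcal H\psi(w)+2\int_DK(y-x)\,dy.\tag{5.2}$$

*The curvature of $\psi$.* The Lipschitz constant of $\psi$ is at most $C$. Pair $z$ with $-z$ and apply the mean value theorem to the odd function $F$. This gives
$$\mathcal H\psi(w)=\int_{\mathbb R^n}b(z)\,\frac{2\psi(w)-\psi(w+z)-\psi(w-z)}{|z|^{n+1+s}}\,dz,\qquad c\le b\le1 .$$
Write $z=(\bar z,\tau)$. The numerator equals
$$a(t)\big[2\phi(\bar x)-\phi(\bar x+\bar z)-\phi(\bar x-\bar z)\big]-Q(z),$$
where
$$Q(z)=\sum_\pm\big(a(t\pm\tau)-a(t)\big)\phi(\bar x\pm\bar z).$$
The square bracket equals $2|\bar z|^2$ for $|\bar z|\le3$, and it is at least $6$ otherwise. Since $n\ge2$, the first term contributes at least $c\,a(t)/(1-s)$ to $\mathcal H\psi(w)$.

We next show that
$$(1-s)\int|Q(z)|\,|z|^{-n-1-s}dz\le C\kappa\,a(t).\tag{5.3}$$
Note that $Q=0$ for $|\bar z|\ge5$.

On $[d-1,d+1]$ we have $|A'|+|A''|\le CA(d)$. Hence, for $|\tau|\le1/\kappa$ and $|\bar z|\le5$,
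$$|Q|\le Ca(t)\big(\kappa|\tau||\bar z|+\kappa^2\tau^2\big)\le C\kappa\,a(t)\min\{|z|^2,|z|\}.$$
This region contributes at most $C\kappa\,a(t)$ to the left side of (5.3).

The region $|\tau|>1/\kappa$ contributes at most
$$C(1-s)\kappa^{n+s}\int_{|\lambda|>1}\frac{A(d+\lambda)+A(d)}{|\lambda|^{n+1+s}}\,d\lambda .$$
For $\lambda\ge-d/2$ use $A(d+\lambda)\le C(1+d)^{-n-s}$, and for $\lambda<-d/2$ use $A\le2$. The integral is then at most $C(1+d)^{-n-s}$. Since $(1-s)(1+d)^{-n-s}\le a(t)$, this proves (5.3). We conclude that
$$(1-s)\mathcal H\psi(w)\ge(c-C\kappa)\,a(t).$$

*The removed set.* We have
$$(1-s)\int_DK(y-x)\,dy\le C(1-s)(m-t)^{-n-s}+\frac Cs(T-m)^{-s}\le C\kappa\,a(t)+\frac Cs(T-m)^{-s}.$$
Insert the last two estimates in (5.2) and fix $\kappa=\kappa(n)$ small. Then
$$(1-s)\mathcal Hv(x')\le-c\,a(t)+\frac Cs(T-m)^{-s}.$$
On $S$ we have $a(t)\ge a(-m-L)>0$. So for large $T$ the right side is negative throughout $S$. This proves the claim, and comparison gives $u\ge v$.

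### Step 3: the slope

Put $\delta=16A(\kappa m/2)$. For $m\ge m_0(n)\ge L$ we have $\delta<\frac12$ and $v(\delta e_1)=m/2$. Therefore $u(\delta e_1)\ge m/2$, and by reflection $u(-\delta e_1)\le-m/2$. At some point $x'_0$ of the segment between these two points,
$$|Du(x'_0)|\ge\frac m{32A(\kappa m/2)}\ge c\min\Big\{e^{\kappa m/2},\ \frac{m^{n+1+s}}{1-s}\Big\}.$$

The function $2u(x'_0+x'/2)$ is bounded and $s$-minimal in $B'_1$, and it has this same gradient at the origin. By (5.1), its oscillation in $B'_1$ is at most $4(m+L)\le8m$. Taking $m=M/8$ proves Theorem 2 for $M\ge8m_0$. For $M<8m_0$, take $u=0$ and decrease $c$. ∎

## 6. Proof of Theorem 3

Let $n=1$. We first record a consequence of (C).

**Claim.** *There is $\delta_s\in(0,1)$ such that, if $u$ is $s$-minimal in $(x_*-1,x_*+1)$ and $u'(x_*)=1$, then $|u'|<2$ on $(x_*-\delta_s,x_*+\delta_s)$.*

Suppose not. Then there are such functions $u_j$, with $x_*=0$ and $u_j(0)=0$, for which a point $r_j$ nearest to $0$ with $|u_j'(r_j)|=2$ tends to $0$. Dilate the subgraphs by $1/|r_j|$. By (C), a subsequence of the boundaries converges locally in $C^1$ to a line. But each boundary has slope $1$ at the origin and slope $\pm2$ at a point of $B_3$. This contradiction proves the claim.

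Normalize $R=2$ and $\inf_{(-2,2)}u=0$, and put $h=u(0)=2M$. By reflection we may assume $u'(0)\ge0$. We may also assume that $u'(0)$ exceeds a large absolute constant, in particular that $u'(0)>2$.

Let $J$ be the component of $\{u'>1\}\cap(-1,1)$ that contains $0$. On $u(J)$ let $\psi$ be the inverse of $u|_J$, and put $w=\psi'\in(0,1)$. Let $d$ be the distance from $h$ to the endpoints of $u(J)$. Then $d\le h$.

Let $x_*$ be an endpoint of $J$ with $|u(x_*)-h|=d$. Either $|x_*|=1$ or $u'(x_*)=1$. By the claim, $|x_*|\ge\delta_s$ in both cases. With $I_0=(h-d,h+d)$, this gives
$$\int_{I_0}w\,dt\ge\delta_s .$$
Since $u'(0)=1/w(h)$, the theorem follows once we prove
$$\frac1d\int_{I_0}w\,dt\le\frac C{1-s}\,w(h).\tag{6.1}$$

**A linear inequality for $w$.** Fix $t_0\in I_0$ and let $x=(\psi(t_0),t_0)$. The vector $(w(t_0),1)$ is tangent to $\Sigma$ at $x$. Write $k(t)=K((\psi(t),t)-x)$, and define $k_\delta$ in the same way from $K_\delta$. By (3.2),
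$$\int_E\partial_2K_\delta(y-x)\,dy\ge\int_{I_0}w\,k_\delta\,dt .$$

For the horizontal derivative, consider the slices $E_t=\{y_1:u(y_1)>t\}$ and take $\delta$ small. If $t\in I_0$, then $E_t$ agrees with $(\psi(t),\infty)$ inside $J$. Moreover $\partial_1K_\delta(y-x)$ is positive to the left of $J$ and negative to the right of $J$. Hence
$$\int_{E_t}\partial_1K_\delta\,dy_1\ge\int_{\psi(t)}^\infty\partial_1K_\delta\,dy_1=-k_\delta(t).$$
If $t\notin I_0$, the integral over $E_t$ is at least the integral over $(\psi(t_0),\infty)$, which equals $-|t-t_0|^{-2-s}$.

Now (3.1) gives
$$\mathrm{PV}\int_{I_0}\big(w(t)-w(t_0)\big)k(t)\,dt\le w(t_0)\int_{\mathbb R\setminus I_0}|t-t_0|^{-2-s}dt.\tag{6.2}$$
The limit $\delta\to0$ is the symmetric principal value, because $k_\delta(t_0+\tau)-k_\delta(t_0-\tau)=O(|\tau|^{-1-s})$ uniformly in $\delta$.

**Proof of (6.1).** Both (6.1) and (6.2) are invariant under dilations and translations. So we may take $I_0=(-1,1)$, with centre $0$ in place of $h$.

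Let $\eta(t)=\lambda\beta(2t)$, where $\lambda$ is the largest number for which $\eta\le w$. Then $0<\lambda\le w(0)$, and $g=w-\eta\ge0$ vanishes at some $t_0$ with $|t_0|<\frac12$. Since $g=O(|t-t_0|^2)$, the quantity
$$Y=\int_{-1}^1g(t)\,|t-t_0|^{-2-s}dt$$
is finite.

We have $k(t)=F'(q(t))\,|t-t_0|^{-2-s}$, where $q(t)\in(0,1)$ is the mean of $w$ between $t_0$ and $t$. Moreover
$$|q(t)-w(t_0)|\le C\lambda|t-t_0|+\frac1{t-t_0}\int_{t_0}^tg .$$
Subtract the even kernel $F'(w(t_0))|t-t_0|^{-2-s}$ from $k$ and use Fubini's theorem. This gives
$$\Big|\mathrm{PV}\int_{|t-t_0|<1/2}(t-t_0)\,k(t)\,dt\Big|\le\frac{C\lambda}{1-s}+CY .$$

Insert $w=g+\eta$ in (6.2) and expand $\eta$ at $t_0$. Since $|\eta|+|\eta'|+|\eta''|\le C\lambda$ and $\lambda<1$, we obtain
$$cY\le\frac{C\lambda}{1-s}+C\lambda Y .$$
Here $\lambda\le1/u'(0)$ is small, so the last term can be absorbed. Hence
$$\int_{-1}^1w\,dt\le C(Y+\lambda)\le\frac{C\,w(0)}{1-s}.$$
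This proves (6.1), and with it Theorem 3. ∎

## References

[BDM] E. Bombieri, E. De Giorgi, M. Miranda, *Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche*, Arch. Rational Mech. Anal. 32 (1969).

[CC] X. Cabré, M. Cozzi, *A gradient estimate for nonlocal minimal graphs*, Duke Math. J. 168 (2019); arXiv:1711.08232.

[CL] M. Cozzi, L. Lombardini, *On nonlocal minimal graphs*, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2010.16206.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010); arXiv:0905.1183.

[CS] L. Caffarelli, L. Silvestre, *Regularity theory for fully nonlinear integro-differential equations*, Comm. Pure Appl. Math. 62 (2009).

[CV] L. Caffarelli, E. Valdinoci, *Uniform estimates and limiting arguments for nonlocal minimal surfaces*, Calc. Var. Partial Differential Equations 41 (2011).

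[F] R. Finn, *New estimates for equations of minimal surface type*, Arch. Rational Mech. Anal. 14 (1963).

[K] N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45, Part 2 (1986).

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SV] O. Savin, E. Valdinoci, *Regularity of nonlocal minimal cones in dimension 2*, Calc. Var. Partial Differential Equations 48 (2013).

[X] S. Xu, *Uniform interior gradient estimates for nonlocal minimal graphs*, arXiv:2611.36902 (2026).
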